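\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\renewcommand{\c}{\mathbf{c}}
\renewcommand{\d}{\mathbf{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hht}{\mathsf{ht}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lift}[2]{{#1}^{\langle #2\rangle}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
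\newtheorem{remark}[theorem]{Remark}

\title{Multichains and interval heights in the stable Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chau, Daugherty, Grate, Haiman, Mart\'inez Mori, and Pun expressed the multivariate height generating function for intervals of the stable Tamari lattice $\ST_n$ as a finite sum of products. We extend their formula to multichains of any length, and more generally to order-preserving maps from any finite poset to $\ST_n$, recording every coordinate and every height. In particular, we obtain a rational formula for the generating function of the polynomials $F_\b(t)$, which count all intervals below $\b$ by height.

We then disprove their conjecture that $F_\b(t)$ is always unimodal. These polynomials can have arbitrarily many peaks even when the entries of $\b$ are at most $3$. With no bound on the entries, the peaks can also exceed the valleys between them by an arbitrarily large factor.
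\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Intervals were counted by Chapoton \cite{Chapoton} in the Tamari lattices and by Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle \cite{BFP} in the $r$-Tamari lattices. The work of Bergeron and Pr\'eville-Ratelle on trivariate diagonal harmonics \cite{BPR} drew attention to the \emph{height} of an interval, the length of its longest chain. Pons \cite{Pons} described this statistic by inversions and constructed an involution that preserves it.

Chau, Daugherty, Grate, Haiman, Mart\'inez Mori, and Pun \cite{ST} introduced the stable Tamari lattice $\ST_n=(\N^n,\le_T)$. Its principal lower order ideals $\b\dn$ include the $r$-Tamari lattices and the $\nu$-Tamari lattices of \cite{PRV}. They studied the polynomials
\[
f_\b(t)=\sum_{\a\le_T\b}t^{\hht(\a,\b)}
\qquad\text{and}\qquad
F_\b(t)=\sum_{\a\le_T\a'\le_T\b}t^{\hht(\a,\a')}.
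\]
Their main enumerative result \cite[Theorem~4.17]{ST} is
\begin{equation}\label{eq:source}
\sum_{\b\in\N^n}f_\b(t)\x^\b
=\sum_{\h\in\HH_n}\frac{\x^{\a(\h)}}{\prod_{I\in\mathcal I(\h)}(1-x_I)\prod_{r=1}^n(1-tx_{[h(r),r]})}.
\end{equation}
Here $\HH_n$ is the Catalan family of $h$-vectors, $\a(\h)$ is the least sequence with $h$-vector $\h$, $\mathcal I(\h)$ is a set of $n$ subintervals of $[n]$, and $x_I=\prod_{i\in I}x_i$.

The proof of \eqref{eq:source} fixes the $h$-vector of the lower endpoint and lets the upper endpoint vary freely. It does not control the $h$-vector of the upper endpoint, so it cannot be iterated to reach $F_\b(t)$ or longer multichains.

Two conjectures are stated in \cite{ST}. The first, that $f_\b(t)$ is unchanged when $\b$ is reversed, was proved by Mathew \cite{Mathew}. The second \cite[Conjecture~3.15]{ST} asserts that $F_\b(t)$ is unimodal for every $\b$. To our knowledge it has remained open.

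\subsection{Overview of results}

In Section~\ref{sec:drops}, we measure each entry of a sequence against the first smaller entry to its right. In the resulting \emph{drop coordinates}, both the $h$-vector fibers and the order relation between two fibers are described by comparing single coordinates.

In Section~\ref{sec:gf}, we combine these coordinates with Stanley's theory of $P$-partitions \cite[Section~3.15]{EC1}. Let $Q$ be a finite poset, and weight an order-preserving map $Q\to\ST_n$ by the coordinates of all its values and the heights of all its comparable pairs. In Theorem~\ref{thm:main}, we write the sum of these weights as an explicit finite sum of terms
\[
\frac{\text{monomial}}{\prod_{i=1}^{n|Q|}(1-\text{monomial}_i)},
\]
with no cancellation. Formula \eqref{eq:source} follows from the case $|Q|=1$ by summing over one further upper element. The same step applied to a two-element chain gives a formula for $\sum_\b F_\b(t)\x^\b$ in Corollary~\ref{cor:F}.

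In Section~\ref{sec:modes}, we disprove the unimodality conjecture. Theorem~\ref{thm:three} gives, for every $m$, a sequence $\b$ with entries in $\{0,1,2,3\}$ such that $F_\b(t)$ has at least $m$ peaks. Theorem~\ref{thm:deep} gives, for all $m$ and $K$, a sequence with no zero entries for which $m$ peaks exceed the adjacent valleys by a factor greater than $K$. The counterexamples come from a limit theorem for long sequences, and Example~\ref{ex:counter} describes one family. We do not decide the conjecture for partitions or for sequences with largest entry $2$.

\section{Drop coordinates for the stable Tamari order}\label{sec:drops}

\subsection{Basic definitions}

We follow the notation of \cite{ST}. Thus $\N=\{0,1,\ldots\}$, $[i,j]=\{i,\ldots,j\}$, $[n]=[1,n]$, and $\e_S$ is the indicator vector of $S\subseteq[n]$. For $\a\in\N^n$, let $\h_\a(j)$ be the least $i\in[j]$ such that $a_i,\ldots,a_{j-1}>a_j$. Then $\a\le_T\b$ means that $\a\le\b$ coordinatewise and that $a_i-a_j\le b_i-b_j$ whenever $\h_\a(j)\le i\le j$. Set $\HH_n=\{\h_\a:\a\in\N^n\}$.

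We give every $\a\in\N^n$ the extra entry $a_{n+1}=-1$, and define
\[
p_\a(r)=\min\{j>r:a_j<a_r\}\qquad(r\in[n]).
\]
This is the parent function of a tree on $[n+1]$ with root $n+1$. Counting each vertex as its own descendant, the descendants of $r\in[n]$ form the interval $[\h_\a(r),r]$ \cite[Proposition~2.57]{ST}. Hence the tree and $\h=\h_\a$ determine each other. We write $T_\h$ for the tree and $p_\h$ for its parent function, and set $D_\h(r)=[h(r),r]$. The entry $\a(\h)_r$ of the canonical sequence is the number of proper ancestors of $r$ in $[n]$.

We use the following results from \cite{ST}. Part (1) combines Theorem~2.45, Proposition~2.54, and Theorem~3.7 of that paper. Part (2) is Corollary~2.19, part (3) comes from Proposition~2.13 and Corollary~3.14, and part (4) is Proposition~4.13.

\begin{proposition}[\cite{ST}]\label{prop:known}
Let $\a,\b\in\N^n$.
\begin{enumerate}
\item Put $\d=\b-\a$, with $d_{n+1}=0$, and $\m_{\a,\b}(r)=d_r-d_{p_\a(r)}$. Then $\a\le_T\b$ if and only if $\m_{\a,\b}\in\N^n$. In that case $\hht(\a,\b)=\sum_r\m_{\a,\b}(r)$.
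\item If $\a\le_T\b$, then $\h_\b\le\h_\a$ coordinatewise.
\item For any sequences $\c,\c'$, possibly empty, splitting at the displayed zero gives $(\c,0,\c')\dn\cong\c\dn\times\c'\dn$. Heights add under this isomorphism.
\item We have $\sum_{\c\ge_T\a}t^{\hht(\a,\c)}\x^\c=\x^\a\prod_{r=1}^n(1-tx_{[\h_\a(r),r]})^{-1}$.
\end{enumerate}
\end{proposition}

\subsection{Fibers and comparability}

\begin{definition}
The \emph{drop coordinates} of $\a\in\N^n$ are $\delta_\a(r)=a_r-a_{p_\a(r)}-1\in\N$, for $r\in[n]$.
\end{definition}

Summing along paths to the root gives, for $\h=\h_\a$,
\begin{equation}\label{eq:drops}
\a=\a(\h)+\sum_{r=1}^n\delta_\a(r)\,\e_{D_\h(r)}.
\end{equation}
The next lemma restates the fiber parametrization of \cite[Proposition~2.42]{ST} in these coordinates.

\begin{lemma}\label{lem:fiber}
Let $\h\in\HH_n$. The map $\a\mapsto\delta_\a$ is a bijection from $\{\a\in\N^n:\h_\a=\h\}$ onto the set of $\delta\in\N^n$ such that $\delta(r)\le\delta(r')$ whenever $r<r'$ and $p_\h(r)=p_\h(r')$.
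\end{lemma}

\begin{proof}
If $r<r'$ have the same parent, then $r<r'<p_\a(r)$, so $a_r\le a_{r'}$ and $\delta_\a(r)\le\delta_\a(r')$. The map is injective by \eqref{eq:drops}.

Conversely, given such a $\delta$, define $\a\in\N^n$ from right to left by $a_r=a_{p_\h(r)}+1+\delta(r)$. Its entries strictly decrease toward the root of $T_\h$. Fix $r$ and set $j=p_\h(r)$. Each $i$ with $r<i<j$ is a descendant of $j$, and hence of a child $r'$ of $j$ with $r'\ge i>r$. Therefore $a_i\ge a_{r'}\ge a_r>a_j$. This shows that $p_\a=p_\h$, and so $\delta_\a=\delta$.
\end{proof}

Suppose $\h,\h'\in\HH_n$ satisfy $\h'\le\h$. Every descendant of a vertex in $T_\h$ is then also its descendant in $T_{\h'}$. For $r\in[n]$, the vertex $p_\h(r)$ therefore has a unique child $r'$ in $T_{\h'}$ such that $r\in D_{\h'}(r')$. We denote this child by $\theta_{\h,\h'}(r)$.

\begin{lemma}\label{lem:compare}
Let $\a,\a'\in\N^n$ have $h$-vectors $\h,\h'$ with $\h'\le\h$. Then $\a\le_T\a'$ if and only if
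\[
\delta_\a(r)\le\delta_{\a'}\bigl(\theta_{\h,\h'}(r)\bigr)\qquad\text{for all }r\in[n].
\]
\end{lemma}

\begin{proof}
Set $j=p_\h(r)$ and $r'=\theta_{\h,\h'}(r)$, so that $r\le r'<j$. The inequality for $r$ says that $a_r-a_j\le a'_{r'}-a'_j$. Since $r\in D_{\h'}(r')$, we have $a'_r\ge a'_{r'}$, so this inequality implies $\m_{\a,\a'}(r)\ge0$. Thus the inequalities imply $\a\le_T\a'$.

Conversely, suppose $\a\le_T\a'$. By Proposition~\ref{prop:known}(1), $\a'-\a$ weakly decreases toward the root of $T_\h$. Since $r\le r'<j=p_\a(r)$, the vertex $r'$ is a descendant of $j$ in $T_\h$, and $a_{r'}\ge a_r$. Hence $a'_{r'}-a'_j\ge a_{r'}-a_j\ge a_r-a_j$.
\end{proof}

\begin{example}
Let $\a=(2,3,1,1)$ and $\a'=(5,4,1,3)$. Their parent functions are $(3,3,5,5)$ and $(2,3,5,5)$, and $\theta=(2,2,3,4)$. We have $\delta_\a=(0,1,1,1)$ and $\delta_{\a'}=(0,2,1,3)$. Since $\delta_\a\le\delta_{\a'}\circ\theta=(2,2,1,3)$, it follows that $\a\le_T\a'$.
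\end{example}

\section{Multivariate generating functions for order-preserving maps}\label{sec:gf}

The conditions in Lemmas~\ref{lem:fiber} and~\ref{lem:compare} only compare drop coordinates of vertices with the same parent. We organize them into one poset for each possible parent.

\subsection{The general formula}

Let $Q$ be a poset on $[k]$, labeled so that $s<_Qs'$ implies $s<s'$. Let $\mathcal A_n(Q)$ be the set of families $A=(\a^1,\ldots,\a^k)$ in $\N^n$ with $\a^s\le_T\a^{s'}$ whenever $s<_Qs'$. If $Q$ is a chain, these are the multichains with $k$ terms. Using variables $\x_s=(x_{s,1},\ldots,x_{s,n})$ and $t_{s,s'}$, set
\[
\wt(A)=\prod_{s}\x_s^{\a^s}\prod_{s<_Qs'}t_{s,s'}^{\hht(\a^s,\a^{s'})}.
\]
The \emph{type} of $A$ is its family of $h$-vectors. By Proposition~\ref{prop:known}(2), it lies in the finite set $\HH_n(Q)$ of families $H=(\h^1,\ldots,\h^k)$ in $\HH_n$ with $\h^{s'}\le\h^s$ whenever $s<_Qs'$.

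\begin{definition}
For $H\in\HH_n(Q)$ and $j\in[2,n+1]$, let
\[
P_j(H)=\{(s,r)\in[k]\times[n]:p_{\h^s}(r)=j\},
\]
with the order generated by the following relations among its elements:
\[
(s,r)\prec(s,r')\quad\text{if }r<r',\qquad
(s,r)\prec\bigl(s',\theta_{\h^s,\h^{s'}}(r)\bigr)\quad\text{if }s<_Qs'.
\]
These relations increase lexicographically, so they do generate a partial order. Let $\mathcal L_j(H)$ be its set of linear extensions, where the empty poset has one. For $w=(w_1,w_2,\ldots)\in\mathcal L_j(H)$, put $w_{\ge i}=\{w_i,w_{i+1},\ldots\}$. Let $\epsilon_i(w)=1$ if $i>1$ and $w_{i-1}$ is lexicographically larger than $w_i$, and let $\epsilon_i(w)=0$ otherwise.
\end{definition}

\begin{definition}
For an upper order ideal $U$ of $P_j(H)$, define
\[
J_s(U)=\bigcup_{r:\,(s,r)\in U}D_{\h^s}(r),\qquad
\kappa_{s,s'}(U)=\bigl|\{r\in J_{s'}(U)\setminus J_s(U):p_{\h^s}(r)\ge j\}\bigr|,
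\]
and
\[
W(U)=\prod_s\prod_{r\in J_s(U)}x_{s,r}\prod_{s<_Qs'}t_{s,s'}^{\kappa_{s,s'}(U)}.
\]
\end{definition}

For each $s$, the ideal $U$ selects a final segment of the children of $j$ in $T_{\h^s}$. Hence $J_s(U)$ is either empty or an interval ending at $j-1$.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and every finite poset $Q$,
\[
\sum_{A\in\mathcal A_n(Q)}\wt(A)
=\sum_{H\in\HH_n(Q)}\wt\bigl(\a(\h^1),\ldots,\a(\h^k)\bigr)
\prod_{j=2}^{n+1}\ \sum_{w\in\mathcal L_j(H)}\ \prod_{i=1}^{|P_j(H)|}
\frac{W(w_{\ge i})^{\epsilon_i(w)}}{1-W(w_{\ge i})}.
\]
The summand indexed by $H$ is the generating function of the families of type $H$.
\end{theorem}

\begin{proof}
Fix $H$. By Lemmas~\ref{lem:fiber} and~\ref{lem:compare}, the rule $\delta_j(s,r)=\delta_{\a^s}(r)$ is a bijection from the families of type $H$ to the tuples of order-preserving maps $\delta_j:P_j(H)\to\N$, for $j\in[2,n+1]$. By \eqref{eq:drops}, the zero maps correspond to $(\a(\h^1),\ldots,\a(\h^k))$, which therefore lies in $\mathcal A_n(Q)$.

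We claim that adding the indicator function $1_U$ of an upper order ideal $U$ to $\delta_j$ multiplies the weight by $W(U)$. Write $J_s=J_s(U)$. By \eqref{eq:drops}, this operation adds $\e_{J_s}$ to $\a^s$, which accounts for the $x$-variables.

Now fix $s<_Qs'$, and write $p=p_{\h^s}$ and $\theta=\theta_{\h^s,\h^{s'}}$. If $(s,r)\in U$, then $(s',\theta(r))\in U$ and
\[
D_{\h^s}(r)\subseteq D_{\h^{s'}}(r)\subseteq D_{\h^{s'}}(\theta(r)).
\]
Hence $J_s\subseteq J_{s'}$, and $\a^{s'}-\a^s$ increases by $\e_E$, where $E=J_{s'}\setminus J_s$. By Proposition~\ref{prop:known}(1), the height increases by
\[
\sum_{r=1}^n\bigl(1_E(r)-1_E(p(r))\bigr).
\]
Each $J\in\{J_s,J_{s'}\}$ is closed under taking descendants in $T_{\h^s}$, and is empty or an interval ending at $j-1$. If $p(r)<j$, it follows that $r\in J$ if and only if $p(r)\in J$, so the term for $r$ vanishes. If $p(r)\ge j$, the term is $1_E(r)$. The sum is therefore $\kappa_{s,s'}(U)$, proving the claim.

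Finally, we apply the fundamental decomposition of $P$-partitions. Sort $P_j(H)$ by increasing value of $\delta_j$, breaking ties lexicographically. This gives the unique $w\in\mathcal L_j(H)$ such that $\delta_j(w_i)-\delta_j(w_{i-1})\ge\epsilon_i(w)$ for all $i>1$. Thus every order-preserving map has a unique expression
\[
\delta_j=\sum_ic_i\,1_{w_{\ge i}},\qquad w\in\mathcal L_j(H),\quad c_i\in\Z,\quad c_i\ge\epsilon_i(w).
\]
Every such expression is order-preserving, since each $w_{\ge i}$ is an upper order ideal. Summing the geometric series in the $c_i$ gives the formula.
\end{proof}

Since $\sum_j|P_j(H)|=kn$, expanding the product over $j$ gives terms with exactly $kn$ denominator factors.

\begin{remark}
Suppose $Q$ has one element. Then each $P_j(H)$ is a chain and every $\epsilon_i(w)$ is zero. The sets $J_1(w_{\ge i})$ are the intervals $[h(r),p_\h(r)-1]$, which form $\mathcal I(\h)$ by \cite[Lemma~2.41 and Proposition~2.42]{ST}. Summing over an upper endpoint with Proposition~\ref{prop:known}(4) recovers \eqref{eq:source} term by term.
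\end{remark}

\subsection{Intervals in principal lower order ideals}

Let $Q$ be the chain $1<2$. Write $H=(\h,\h')$, and for an upper order ideal $U$ of $P_j(H)$ set $V(U)=t^{\kappa_{1,2}(U)}x_{J_2(U)}$.

\begin{corollary}\label{cor:F}
For $n\ge1$,
\[
\sum_{\b\in\N^n}F_\b(t)\x^\b
=\sum_{\substack{\h,\h'\in\HH_n\\ \h'\le\h}}
\frac{t^{\hht(\a(\h),\a(\h'))}\,\x^{\a(\h')}}{\prod_{r=1}^n(1-x_{[h'(r),r]})}
\prod_{j=2}^{n+1}\ \sum_{w\in\mathcal L_j(\h,\h')}\ \prod_i
\frac{V(w_{\ge i})^{\epsilon_i(w)}}{1-V(w_{\ge i})}.
\]
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main}, set $\x_1=(1,\ldots,1)$, $\x_2=\x$, and $t_{1,2}=t$. This is a valid substitution in formal power series because $J_2(U)\ne\varnothing$ for $U\ne\varnothing$. By Proposition~\ref{prop:known}(4) at $t=1$, summing over $\b\ge_T\a^2$ multiplies the summand of type $(\h,\h')$ by $\prod_r(1-x_{[h'(r),r]})^{-1}$.
\end{proof}

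\begin{example}
Let $n=2$ and $X=x_1x_2$. The types $((1,2),(1,2))$, $((1,2),(1,1))$, and $((1,1),(1,1))$ contribute, respectively,
\begin{gather*}
\frac{1}{(1-x_1)(1-x_2)(1-X)(1-tX)(1-tx_2)}\left(\frac1{1-t^2X}+\frac{x_2}{1-x_2}\right),\\
\frac{tx_1}{(1-x_1)(1-X)^2(1-tX)(1-t^2X)(1-tx_1)},\qquad
\frac{x_1}{(1-x_1)^2(1-X)^2(1-tX)(1-tx_1)}.
\end{gather*}
The coefficient of $x_1^3x_2$ in their sum is $7+8t+5t^2+2t^3+t^4$, which agrees with the value of $F_{(3,1)}(t)$ in \cite[Example~3.13]{ST}.
\end{example}

\section{Interval heights and unimodality}\label{sec:modes}

We now study the coefficients of $F_\b(t)$ for long sequences $\b$. We first determine the effect of adding a constant to every entry. From this we derive a family of limit distributions for the height, and then we choose members of the family with many peaks.

\subsection{Adding a constant}

Write $\b+k$ for $(b_1+k,\ldots,b_n+k)$. For $\a\in\N^n$, set $Z(\a)=\{0\}\cup\{i\in[n]:a_i=0\}$, and for $j\in Z(\a)$ define
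\[
\lift{\a}{j}=\a+\e_{[j+1,n]}.
\]
Then $Z(\lift{\a}{j})=Z(\a)\cap[0,j]$. Every $\c\in\N^n$ has exactly one expression of this form, namely the one with $j=\max Z(\c)$.

Zeros play the role of the contacts in the recursive decompositions of Tamari intervals \cite{BFP,Chapoton,CP}, and the following lemma adapts that method to $\ST_n$. Mathew \cite{Mathew} uses a related level-by-level description of the elements of $\b\dn$.

\begin{lemma}\label{lem:lift}
Let $j\in Z(\a)$ and $j'\in Z(\a')$. Then $\lift{\a}{j}\le_T\lift{\a'}{j'}$ if and only if $\a\le_T\a'$ and $j'\le j$. In that case,
\[
\hht\bigl(\lift{\a}{j},\lift{\a'}{j'}\bigr)=\hht(\a,\a')+|Z(\a)\cap[j'+1,j]|.
\]
\end{lemma}

\begin{proof}
By coordinatewise comparison, each side of the equivalence implies $j'\in Z(\a)\cap[0,j]$. We may therefore assume this.

Let $i\in Z(\a)$ and $1\le r\le i$. Then either $a_r=0$ and $p_\a(r)=n+1$, or $a_r>0$ and $p_\a(r)\le i$. Taking $i=j$ shows that $\a$ and $\lift{\a}{j}$ have the same parent function. The difference of the new endpoints is $\a'-\a+\e_{[j'+1,j]}$. Taking $i=j$ and $i=j'$, we see that their $m$-vector is obtained from $\m_{\a,\a'}$ by adding $1$ exactly at the positions $r\in Z(\a)\cap[j'+1,j]$. At these positions $\m_{\a,\a'}(r)=a'_r$ is already nonnegative. Both assertions now follow from Proposition~\ref{prop:known}(1).
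\end{proof}

\begin{definition}
For an interval $I=[\a,\a']$ of $\ST_n$, set $\hht(I)=\hht(\a,\a')$ and $z(I)=|Z(\a)|$. Let $\nu$ be the decreasing bijection $Z(\a)\to[0,z(I)-1]$, and set $S(I)=\nu(Z(\a'))$.
\end{definition}

Thus $S(I)$ records which zeros of $\a$, counted from the right, are also zeros of $\a'$.

\begin{proposition}\label{prop:shift}
Let $k\ge1$. The intervals of $(\b+k)\dn$ are in bijection with the triples $(I,\lambda,\mu)$ in which $I$ is an interval of $\b\dn$, the parts $\lambda_1\ge\cdots\ge\lambda_k$ lie in $S(I)$, and $\mu\subseteq\lambda$ is a partition. The interval $I^+$ corresponding to $(I,\lambda,\mu)$ satisfies
\[
\hht(I^+)=\hht(I)+|\lambda|-|\mu|,\qquad z(I^+)=z(I)-\mu_1,\qquad |S(I^+)|=|\{\ell\in S(I):\ell\ge\lambda_1\}|.
\]
\end{proposition}

\begin{proof}
Since $\b+1=\lift{\b}{0}$, Lemma~\ref{lem:lift} shows that the intervals of $(\b+1)\dn$ are the intervals $[\lift{\a}{j},\lift{\a'}{j'}]$ with $\a\le_T\a'\le_T\b$ and $j'\le j$, each occurring once. This step cuts the two zero sets off after $j$ and $j'$. Repeating it $k$ times therefore amounts to choosing $I=[\a,\a']$, together with $j_1\ge\cdots\ge j_k$ in $Z(\a)$ and $j'_1\ge\cdots\ge j'_k$ in $Z(\a')$ such that $j'_i\le j_i$ for all $i$.

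Set $\lambda_{k+1-i}=\nu(j'_i)$ and $\mu_{k+1-i}=\nu(j_i)$. The $i^{\text{th}}$ step increases the height by $\nu(j'_i)-\nu(j_i)$, and the final zero sets are $Z(\a)\cap[0,j_k]$ and $Z(\a')\cap[0,j'_k]$. The three formulas follow.
\end{proof}

\begin{example}
The intervals $[00,00]$, $[00,10]$, $[10,10]$ of $(1,0)\dn$ have heights $0,1,0$ and sets $S(I)=\{0,1,2\}$, $\{0,2\}$, $\{0,1\}$. Hence
\[
F_{(2,1)}(t)=(3+2t+t^2)+t(2+t+t^2)+(2+t)=5+5t+2t^2+t^3.
\]
\end{example}

\subsection{Limit distributions}

For a sequence $\c$, let $I$ be a uniformly random interval of $\c\dn$, and set
\[
\beta(\c)=\E\,z(I),\qquad \rho(\c)=\frac{\E\,|S(I)|}{\E\,z(I)}\in(0,1].
\]
The empty sequence has $\beta=\rho=1$. From here on, brackets also denote real intervals when the variable is real.

\begin{definition}
Let $\c_1,\ldots,\c_q$ be sequences, and let $\ell_1,\ldots,\ell_q$ be positive real numbers with sum $L$. The associated \emph{profile} $\sigma$ is the step function that takes the values $\rho(\c_1),\ldots,\rho(\c_q)$ on consecutive pieces of $[0,L]$ of lengths $\ell_1,\ldots,\ell_q$, and vanishes elsewhere.

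For large $N$, form a sequence $\b_N$ as follows. From right to left, list $\lfloor N\ell_1/\beta(\c_1)\rfloor$ copies of $\c_1$, then $\lfloor N\ell_2/\beta(\c_2)\rfloor$ copies of $\c_2$, and so on, with a single zero between consecutive blocks.
\end{definition}

\begin{proposition}\label{prop:limit}
Fix a profile $\sigma$ and $k\ge1$. Let $(\lambda,\mu)$ be a random point of
\[
\Delta_k=\{(\lambda,\mu)\in\R^{2k}:\lambda_1\ge\cdots\ge\lambda_k,\ \mu_1\ge\cdots\ge\mu_k\ge0,\ \mu_i\le\lambda_i\text{ for all }i\}
\]
with density proportional to $\prod_i\sigma(\lambda_i)$. Let $I_N^+$ be a uniformly random interval of $(\b_N+k)\dn$, and let $\eta_N$ be the mean height of an interval of $\b_N\dn$. As $N\to\infty$,
\[
\frac1N\Bigl(\hht(I_N^+)-\eta_N,\ z(I_N^+),\ |S(I_N^+)|\Bigr)\longrightarrow
\Bigl(|\lambda|-|\mu|,\ L-\mu_1,\ \int_{\lambda_1}^L\sigma\Bigr)
\]
in distribution, and the vectors on the left are uniformly bounded.
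\end{proposition}

\begin{proof}
Let $I_N$ be a uniformly random interval of $\b_N\dn$. By Proposition~\ref{prop:known}(3), its restrictions to the $O(N)$ blocks are independent and uniform. If an interval splits at a separating zero into a left part $I'$ and a right part $I''$, then $\hht$ and $z$ add, and its set $S$ is
\[
S(I'')\sqcup\bigl(z(I'')+S(I')\bigr).
\]
The statistics $\hht$, $z$, and $|S|$ of a single block are bounded independently of $N$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ all their partial sums, taken from the right, lie within $N^{2/3}$ of their means. Uniformly on this event, and uniformly in $x\ge0$,
\begin{equation}\label{eq:lln}
\hht(I_N)=\eta_N+o(N),\qquad z(I_N)=NL+o(N),\qquad |S(I_N)\cap[0,xN]|=N\int_0^x\sigma+o(N).
\end{equation}

Let $\psi:\R^3\to\R$ be continuous. For an interval $I$ of $\b_N\dn$, let $\Psi_N(I)$ be $N^{-2k}$ times the sum of $\psi$ over the rescaled statistics of all intervals $I^+$ obtained from $I$ in Proposition~\ref{prop:shift}. For every $I$, both $z(I)$ and $\hht(I)$ are $O(N)$. Hence the rescaled statistics and $\Psi_N(I)$ are uniformly bounded.

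By \eqref{eq:lln}, the measure with mass $1/N$ at each point of $S(I_N)/N$ converges weakly to $\sigma(x)\,dx$. The boundary of $\Delta_k$ has measure zero. So Proposition~\ref{prop:shift} gives, uniformly on the event above,
\[
\Psi_N(I_N)\longrightarrow\int_{\Delta_k}\psi\Bigl(|\lambda|-|\mu|,\ L-\mu_1,\ \int_{\lambda_1}^L\sigma\Bigr)\prod_i\sigma(\lambda_i)\,d\lambda\,d\mu.
\]
By boundedness, $\E\,\Psi_N(I_N)$ has the same limit. The expectation of $\psi$ at the rescaled statistics of $I_N^+$ is $\E\,\Psi_N(I_N)$ divided by the same quantity for $\psi=1$, whose limit is positive. The result follows.
\end{proof}

The next corollary supplies profiles with small values.

\begin{corollary}\label{cor:half}
For every $d\in\N$ and $\varepsilon>0$, there is a sequence $\c$ with entries at most $d$ and $\rho(\c)<2^{-d}+\varepsilon$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:limit} with $k=1$ to the profile equal to $\rho(\c)$ on $[0,1]$. Then $(\lambda,\mu)$ is uniform on the triangle $0\le\mu\le\lambda\le1$, so
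\[
\rho(\b_N+1)\longrightarrow\frac{\rho(\c)\,\E(1-\lambda)}{\E(1-\mu)}=\frac{\rho(\c)/3}{2/3}=\frac{\rho(\c)}2.
\]
The claim follows by induction on $d$, starting from the empty sequence.
\end{proof}

\begin{example}\label{ex:block}
Let exponents denote repetition. Proposition~\ref{prop:shift} applied to the zero sequence gives $\rho(1^n)=(n+3)/(2n+3)$. Hence, for $\c=(2^{40},1,2^{40},1,\ldots,1,2^{40})$, the value $\rho(\c)$ tends to $43/166<0.26$ as the number of runs of $2$'s grows.
\end{example}

\subsection{Counterexamples to unimodality}

\begin{definition}
Let $K\ge1$. A nonnegative function $G$ on $\Z$ or $\R$ \emph{has $m$ peaks of ratio $K$} if there are points $s_1<\cdots<s_{2m-1}$ such that
\[
G(s_{2i-1})>K\,G(s_{2i})\quad\text{and}\quad G(s_{2i+1})>K\,G(s_{2i})\qquad(1\le i<m).
\]
For $K=1$, we say that $G$ \emph{has $m$ peaks}. These terms apply to a polynomial through its coefficient sequence.
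\end{definition}

A polynomial with two peaks is not unimodal. Convergence in distribution is enough to detect peaks.

\begin{lemma}\label{lem:transfer}
Let $X_N$ be integer-valued random variables such that, for some constants $\eta_N$, the variables $(X_N-\eta_N)/N$ converge in distribution to a law with continuous density $G$. If $G$ has $m$ peaks of ratio $K$, then so does $i\mapsto\Pr(X_N=i)$ for all large $N$.
\end{lemma}

\begin{proof}
Choose disjoint windows of a common length $\varepsilon$ around the points $s_i$, so small that the integrals of $G$ over them satisfy the same strict inequalities. Each corresponding window for $X_N$ contains $\varepsilon N+O(1)$ integers, and its probability converges to the integral. For large $N$, the averages of $\Pr(X_N=i)$ over the windows therefore satisfy the inequalities. Choose a point of largest probability in each odd-numbered window and a point of smallest probability in each even-numbered window.
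\end{proof}

Chung \cite{Chung} showed that the convolution square of a unimodal density need not be unimodal, and Sato \cite{Sato} showed that it can have any number of modes. We produce this phenomenon using only the densities supplied by Proposition~\ref{prop:limit}.

\begin{theorem}\label{thm:three}
For every $m\ge2$, there is a sequence $\b$ with entries in $\{0,1,2,3\}$ such that $F_\b(t)$ has $m$ peaks. In particular, Conjecture~3.15 of \cite{ST} is false.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:half}, fix $\c$ with entries at most $2$ and $\rho_0:=\rho(\c)<0.26$. Using $\c$ and the empty sequence, every step function $\sigma$ on an interval $[0,L]$ with values in $\{\rho_0,1\}$ is a profile. The entries of
\[
\b=(\b_N+1,\ 0,\ \b_N+1)
\]
are then at most $3$.

For $k=1$, the density of $\lambda-\mu$ in Proposition~\ref{prop:limit} is proportional to $g(s)=\int_s^\infty\sigma$ for $s\ge0$, with $g(s)=0$ for $s<0$. By Proposition~\ref{prop:known}(3), the height of a uniformly random interval of $\b\dn$ is the sum of two independent copies of $\hht(I_N^+)$. After centering and scaling, its limit density is proportional to the continuous function $G=g*g$. By Lemma~\ref{lem:transfer}, it suffices to choose $\sigma$ so that $G$ has $m$ peaks.

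Let $M=\int\sigma=g(0)$. For $s>0$, we have $G'(s)=Mg(s)-(\sigma*g)(s)$. Since $g(s)=M-\int_0^s\sigma$, this becomes
\begin{equation}\label{eq:derivative}
G'(s)=M^2+\int_0^s\bigl((\sigma*\sigma)(u)-2M\sigma(u)\bigr)\,du.
\end{equation}
The right side depends only on $M$ and the restriction of $\sigma$ to $[0,s]$. We may therefore prescribe $M$ first and construct $\sigma$ from left to right.

Take $M=1+1/\sqrt2$, and let $\sigma=1$ on $[0,1]$. The right side of \eqref{eq:derivative} at $s=1$ is $(M-1)^2-\frac12=0$. However we continue $\sigma$, for $1\le u\le1.01$ we have
\[
0.99\le2-u\le(\sigma*\sigma)(u)\le u\le1.01.
\]
Also $2M>3.41$ and $2M\rho_0<0.89$. In this range, the integrand in \eqref{eq:derivative} is thus greater than $0.1$ where $\sigma=\rho_0$, and less than $-2$ where $\sigma=1$.

Set $\gamma=10^{-4}/m$. Continue $\sigma$ with the value $\rho_0$ until the right side of \eqref{eq:derivative} reaches $\gamma$, and then with the value $1$ until it reaches $-\gamma$. Do this $m$ times. Each of the $2m$ pieces has length at most $20\gamma$, so they all lie in $[1,1.01]$. The total mass so far is less than $M$, and we finish with a piece of value $1$ that brings it to $M$.

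For this profile, there are points $u_1<\cdots<u_{2m}$ at which $G'$ is alternately positive and negative. The maxima of $G$ on the intervals $[u_{2i-1},u_{2i}]$ and its minima on the intervals $[u_{2i},u_{2i+1}]$ show that $G$ has $m$ peaks.
\end{proof}

\begin{example}\label{ex:counter}
Take $\c$ from Example~\ref{ex:block}, with enough runs that $\rho_0=\rho(\c)<0.26$. Let $\sigma$ take the values $1,\rho_0,1$ on $[0,10]$, $[10,14]$, $[14,20]$. Then $M=16+4\rho_0$, and \eqref{eq:derivative} gives
\[
G'(10)=(6+4\rho_0)^2-50<0,\qquad G'(12)=4-12\rho_0>0.
\]
Consequently, $F_{(\d,0,\d)}(t)$ is not unimodal for any sufficiently large $N$, where
\[
\d=\bigl(1^{6N},\ (\c+1,1)^{\lfloor4N/\beta(\c)\rfloor},\ 1^{10N-1}\bigr),\qquad
\c+1=(3^{40},2,3^{40},2,\ldots,2,3^{40}).
\]
\end{example}

These examples use the product decomposition at a zero entry, and their valleys may be shallow. With larger entries, we can avoid zeros and make the valleys as deep as we wish.

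\begin{theorem}\label{thm:deep}
For all $m\ge2$ and $K\ge1$, there is a sequence $\b$ with every entry at least $2$ such that $F_\b(t)$ has $m$ peaks of ratio $K$.
\end{theorem}

\begin{proof}
We take $\b=\b_N+2$ and apply Proposition~\ref{prop:limit} with $k=2$. Fix $\lambda=(x,y)$ with $x\ge y\ge0$, and fix $|\lambda|-|\mu|=s$. The admissible values of $\mu_2$ form an interval, possibly empty, of length
\[
\Gamma(x,y,s)=\max\Bigl\{0,\ \min\Bigl\{y,\frac{x+y-s}2\Bigr\}-\max\{0,y-s\}\Bigr\}.
\]
Extend $\Gamma$ symmetrically in $x$ and $y$. It is continuous, and the limit density of the height is proportional to the continuous function
\[
G_\sigma(s)=\iint\Gamma(x,y,s)\,\sigma(x)\sigma(y)\,dx\,dy.
\]
We have $\Gamma(x,x,x)=x/2$ and $\Gamma(x,y,s)\le\min\{x,y,s\}$ for $s\ge0$. Moreover, $\Gamma(x,y,s)=0$ for $s\ge x+y$.

We first replace $\sigma$ by point masses. Choose $0<\varepsilon<1/(2Km^2)$, set $L_i=\varepsilon^{-2i}$ for $i\in[m]$, and let
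\[
G(s)=\sum_{i,j=1}^m\varepsilon^{i+j}\,\Gamma(L_i,L_j,s).
\]
The term $i=j=v$ gives $G(L_v)\ge\frac12$. Now let $s=\varepsilon^{-2v-1}$ with $1\le v<m$, so that $L_v<s<L_{v+1}$. By symmetry, it is enough to bound the terms with $i\le j$.
\begin{itemize}
\item If $j\le v$, the term vanishes because $s>2L_v$.
\item If $i\le v<j$, it is at most $\varepsilon^{i+j}L_i=\varepsilon^{j-i}\le\varepsilon$.
\item If $v<i$, it is at most $\varepsilon^{2v+2}s=\varepsilon$.
\end{itemize}
Hence $G(s)\le m^2\varepsilon<1/(2K)$, and $G$ has $m$ peaks of ratio $K$.

For small $\tau>0$, Corollary~\ref{cor:half} provides $\c$ with $\rho(\c)<\tau^2$. Let $\sigma$ be the profile equal to $1$ on the intervals $[L_i,L_i+\tau\varepsilon^i]$ and to $\rho(\c)$ on the rest of $[0,L_m+1]$. As $\tau\to0$, the measure $\tau^{-1}\sigma(x)\,dx$ converges weakly to the measure with mass $\varepsilon^i$ at each $L_i$. Thus $\tau^{-2}G_\sigma\to G$ pointwise, and $G_\sigma$ has $m$ peaks of ratio $K$ for small $\tau$. Fix such a $\tau$ and apply Lemma~\ref{lem:transfer}.
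\end{proof}

\begin{remark}
If the entries of $\b$ are at most $1$, then $\b\dn$ is a product of chains. In this case $F_\b(t)$ is a product of polynomials $\sum_{i=0}^\ell(\ell+1-i)t^i$ with positive log-concave coefficients, so it is unimodal. By Theorem~\ref{thm:three}, the least possible value of the largest entry of a counterexample is therefore $2$ or $3$. We do not know which. Our arguments also do not determine the length of a shortest counterexample, or whether $F_\lambda(t)$ is unimodal for every partition $\lambda$.
\end{remark}

\end{document}
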